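\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\title{Variance Bounds for Minimum Perfect Matching\\ by Reflecting One Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Feng's variance bound \cite{Feng2026} for
the minimum perfect matching cost $H_n$ of $n$ independent points
in a partitioned metric space. The constants are explicit, and no
lower bound on the mean number of points per cell is required.
For uniform points in $[0,1]^d$, $d\ge2$, the result is
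\begin{align*}
    \Var(H_n)\le 220\,d\,n^{1-2/d}.
\end{align*}
We reveal the cells one at a time and bound the martingale increments
by reflecting a single unrevealed point. The only result quoted in the
proof is the Efron--Stein inequality.
\end{abstract}

\section{Introduction}\label{sec:introduction}
The variance of a random optimal cost is usually estimated by asking
how much the cost changes when one input is resampled. For the
traveling salesman tour the answer is local, since a point can be
inserted or deleted at a price comparable to the distance to its
nearest neighbor. A perfect matching admits no such local repair.
A point that moves far away leaves its partner alone, and the
matching has to be rearranged along an alternating path between the
old and the new location.

Feng \cite{Feng2026} recently overcame this obstacle by proving a
Poincar\'e inequality for a Markov process on cell counts.
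In this paper, we obtain his variance bound from a direct coupling.

\subsection{Model and main result}

Fix a separable metric space $(\mathcal X,d)$, a Borel probability
measure $\mu$ on it, and an even integer $n\ge2$. We write
$[m]:=\{1,\ldots,m\}$. For even $m$, set
\begin{align*}
    H(x_1,\ldots,x_m):=\min_{\mathcal P}
    \sum_{\{i,j\}\in\mathcal P}d(x_i,x_j),
\end{align*}
where the minimum is over all pairings $\mathcal P$ of $[m]$.
The points need not be distinct, and the empty tuple has cost zero.
We study $H_n:=H(X_1,\ldots,X_n)$ for an i.i.d.\ sample
$X_1,\ldots,X_n$ from $\mu$, under the hypothesis of \cite{Feng2026}.

\begin{assumption}\label{ass:partition}
Up to a null set, $\mathcal X$ is the disjoint union of measurable
cells $\mathcal C_1,\ldots,\mathcal C_q$, each of measure $1/q$.
For some connected graph $G$ on $[q]$ and some $\ell>0$, the laws
$\mu_a:=\mu(\,\cdot\mid\mathcal C_a)$ satisfy
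\begin{align*}
    \iint d(x,y)^2\,\mu_a(\mathrm dx)\mu_b(\mathrm dy)\le\ell^2
    \qquad\text{whenever }a=b\text{ or }\{a,b\}\in E(G).
\end{align*}
\end{assumption}

Throughout the paper,
\begin{align*}
    \rho:=\frac nq,
    \qquad
    \kappa:=1+\frac{8}{(1-e^{-\rho})^2}.
\end{align*}

\begin{theorem}\label{thm:main}
If Assumption~\ref{ass:partition} holds, then for all even $n\ge2$,
\begin{align*}
    \Var(H_n)\le\Bigl(\frac12+\kappa\Bigr)n\ell^2.
\end{align*}
In particular, $\Var(H_n)\le22\,n\ell^2$ whenever $n/q\ge1$.
\end{theorem}

The second assertion is \cite[Theorem~1.1]{Feng2026}, with the
universal constants there taken to be $\rho_*=1$ and $C=22$.
The Euclidean bound \cite[Theorem~1.2]{Feng2026} follows by
choosing a grid.

\begin{theorem}\label{thm:Euclidean}
For uniform points in the Euclidean cube $[0,1]^d$, with $d\ge2$
and $n\ge2$ even,
\begin{align*}
    \Var(H_n)\le220\,d\,n^{1-2/d}.
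\end{align*}
\end{theorem}
\begin{proof}
Put $k:=\lfloor n^{1/d}\rfloor\ge n^{1/d}/2$. Cut the cube into
$q=k^d\le n$ subcubes of side $1/k$, and join two of them in $G$ if
they share a face. Points in equal or adjacent subcubes are within
distance $\ell:=\sqrt{d+3}/k$ of each other. Theorem~\ref{thm:main} gives
$\Var(H_n)\le88(d+3)n^{1-2/d}$, and $88(d+3)\le220d$ for $d\ge2$.
\end{proof}

\subsection{Related work}

For uniform points in the cube, $\E H_n$ is asymptotic to a constant
multiple of $n^{1-1/d}$; see \cite{Yukich1998}.
Rhee \cite{Rhee1994}, for $d=2$, and Talagrand
\cite[Section~11.5]{Talagrand1995}, for $d\ge3$, bounded the variance
by $n^{1-2/d}$ times a power of $\log n$. In the other direction,
Chatterjee \cite{Chatterjee2019} showed that the fluctuations are at
least of order $n^{1/2-1/d}$ for certain densities with unbounded
support. Concentration for the bipartite problem is treated in
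\cite{DMT2026} and the references there.

The logarithms were removed by Feng \cite{Feng2026}, whose proof is
the only earlier one known to us. It orders the cells along a
Hamiltonian path in $G^3$ and decomposes the cell counts by parity.
It then combines a spectral gap for the zero-range process
\cite{HermonSalez2019} with a Poincar\'e inequality under Dobrushin's
condition \cite{Wu2006}. That condition is verified through
generating functions, convex order and Efron's monotonicity theorem.
These steps give a Poincar\'e inequality for every function of the
counts, which we neither use nor reprove.

We do take two things from \cite{Feng2026}. One is the observation
that a point moves cheaply to an adjacent cell, while two points of
one cell move cheaply to any cell (Lemma~\ref{lem:moves}). The other
is the separation of the cells from the positions inside them, with
the bound for the latter (Lemma~\ref{lem:positions}). Both lemmas are
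short and are proved below.

Revealing space one region at a time is a standard device in
geometric probability, used for example by Kesten and Lee
\cite{KestenLee1996}. Lemma~\ref{lem:martingale} is a discrete,
fixed-$n$ analogue of the variance formula that comes from the Poisson
martingale representation of Last and Penrose \cite{LastPenrose2011}.
The new step is Lemma~\ref{lem:reflection}, whose coupling is in the
spirit of classical reflection couplings \cite{LindvallRogers1986}.

\subsection{Proof strategy}\label{ssec:strategy}

Let $A_i$ be the index of the cell containing $X_i$, which we call
its label, and put $A:=(A_1,\ldots,A_n)$. Conditioning on $A$ splits
the variance as
\begin{align}\label{eq:decomposition}
    \Var(H_n)
    =\underbrace{\E\bigl[\Var(H_n\mid A)\bigr]}_{\le n\ell^2/2}
    +\underbrace{\Var\bigl(\E[H_n\mid A]\bigr)}_{\le\kappa n\ell^2}.
\end{align}
Only the second bound needs an idea. We reveal the cells one by one,
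in an order that keeps the unrevealed cells connected. The martingale
increments are then governed by the effect of moving one point
between two unrevealed cells, \emph{averaged over the other
unrevealed points}. Because of this averaging, we may rearrange
those points in any way that preserves their law.

Suppose that the point is to move from cell $u$ to cell $v$, and that
a second point lies in one of these two cells. The second point is
equally likely to be in either, so we may switch it to the other.
The two labels then change by
\begin{align*}
    (u,v)\longrightarrow(v,u)
    \qquad\text{or}\qquad
    (u,u)\longrightarrow(v,v).
\end{align*}
The first change is a permutation and is free. The second moves a
pair and costs at most $2\ell$. If no second point is available, we
let $u$ and $v$ step towards each other along a path and try again.
Each failure costs at most $2\ell$, and $j$ failures in a row have
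probability at most $e^{-\rho j}$.

Section~\ref{sec:labels} carries out this argument.
Section~\ref{sec:upper} treats the positions inside the cells and
deduces Theorem~\ref{thm:main}.

\section{A variance bound for the cell labels}\label{sec:labels}

We use the Efron--Stein inequality \cite{EfronStein1981} in the form
of \cite[Theorem~3.1]{BLM2013}. If $F$ is a square-integrable function
of independent random variables $W_1,\ldots,W_n$, and $F^{(i)}$ is its
value after $W_i$ is replaced by an independent copy, then
\begin{align}\label{eq:ES}
    \Var(F)
    \le\sum_{i=1}^n\E\bigl[\Var\bigl(F\mid(W_j)_{j\ne i}\bigr)\bigr]
    =\frac12\sum_{i=1}^n\E\bigl[(F-F^{(i)})^2\bigr].
\end{align}

\subsection{Partition and labels}

Number the cells in order of their distance in $G$ from a fixed cell,
breaking ties arbitrarily. Then, for $1\le a<q$,
\begin{align}\label{eq:order}
    [a]\text{ induces a connected subgraph of }G
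    \text{ and contains a neighbor of }a+1.
\end{align}

The labels $A_1,\ldots,A_n$ are independent and uniform on $[q]$.
Given $A$, the points $X_i$ are independent with laws $\mu_{A_i}$.
Minkowski's inequality along paths of $G$ gives
$\E[d(X_1,X_2)^2]\le q^2\ell^2$, so $H_n$ is square integrable.
Thus $\E[H_n\mid A]=g(A)$, where
\begin{align*}
    g(a_1,\ldots,a_n)
    :=\int H\,\mathrm d(\mu_{a_1}\otimes\cdots\otimes\mu_{a_n})
\end{align*}
is a symmetric function on $[q]^n$.

\subsection{Local and pair moves}

Apart from symmetry, we need only the following two properties of $g$.

\begin{lemma}[Cost of a move]\label{lem:moves}
For all $y\in[q]^{n-1}$ and $z\in[q]^{n-2}$,
\begin{align}
    |g(a,y)-g(b,y)|&\le\ell,
    &&\{a,b\}\in E(G),\label{eq:local}\\
    |g(a,a,z)-g(b,b,z)|&\le2\ell,
    &&a,b\in[q].\label{eq:pair}
\end{align}
\end{lemma}
\begin{proof}
Replacing a point $x$ by $x'$ changes the cost of each pairing, and
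hence $H$, by at most $d(x,x')$. Integrating with independent
$x\sim\mu_a$ and $x'\sim\mu_b$ proves \eqref{eq:local}, since their
mean distance is at most $\ell$ by Assumption~\ref{ass:partition}.

Next, $H(x,x,w)=H(w)$ for every $w\in\mathcal X^{n-2}$. Indeed, if
the two copies of $x$ have partners $u$ and $v$ in $w$, then pairing
$x$ with $x$ and $u$ with $v$ does not increase the cost. So some
optimal pairing joins the two copies. It follows that
\begin{align*}
    |H(x,x',w)-H(w)|\le d(x,x').
\end{align*}
Integrating with independent $x,x'\sim\mu_a$ shows that $g(a,a,z)$ is
within $\ell$ of
$\int H\,\mathrm d(\mu_{z_1}\otimes\cdots\otimes\mu_{z_{n-2}})$.
This number does not depend on $a$, which proves \eqref{eq:pair}.
\end{proof}

\subsection{Variance decomposition and reflection}

\begin{proposition}\label{prop:labels}
Under Assumption~\ref{ass:partition}, $\Var(g(A))\le\kappa n\ell^2$.
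\end{proposition}

For a vector $y$ of labels, let $y\vee a$ be the vector with
coordinates $\max(y_i,a)$. It shows the labels larger than $a$ and
hides the values of those in $[a]$. Write $Y:=(A_2,\ldots,A_n)$, and
for $1\le b\le a<q$ define
\begin{align*}
    \Delta_{a,b}:=\E\bigl[g(a+1,Y)-g(b,Y)\bigm|Y\vee a\bigr].
\end{align*}
The first lemma below bounds the variance in terms of these
differences, and the second estimates them.

\begin{lemma}[Revealing the cells]\label{lem:martingale}
We have
\begin{align*}
    \Var(g(A))
    \le\frac nq\sum_{a=1}^{q-1}\frac1a\sum_{b=1}^a\E[\Delta_{a,b}^2].
\end{align*}
\end{lemma}
\begin{proof}
Let $M_a:=\E[g(A)\mid A\vee a]$. Since $A\vee(a+1)$ is a function of
$A\vee a$, the sequence $M_q,\ldots,M_1$ is a martingale. It runs from
$\E g(A)$ to $g(A)$, so
\begin{align*}
    \Var(g(A))
    =\sum_{a=1}^{q-1}\E\bigl[\Var\bigl(M_a\mid A\vee(a+1)\bigr)\bigr].
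\end{align*}
Now $M_a$ is a symmetric function of $A_1\vee a,\ldots,A_n\vee a$,
and these variables remain independent given $A\vee(a+1)$. Apply
\eqref{eq:ES} under this conditioning and take expectations. The $n$
terms are equal by symmetry, and therefore
\begin{align}\label{eq:one_cell}
    \E\bigl[\Var\bigl(M_a\mid A\vee(a+1)\bigr)\bigr]
    \le n\,\E\bigl[\Var\bigl(M_a\mid A_1\vee(a+1),\,Y\vee a\bigr)\bigr].
\end{align}
The conditional variance on the right vanishes outside the event
$\{A_1\le a+1\}$, which has probability $(a+1)/q$. On this event,
$A_1\vee a$ equals $a+1$ or $a$, with conditional probabilities
$1/(a+1)$ and $a/(a+1)$. The corresponding values of $M_a$ are
\begin{align*}
    \E[g(a+1,Y)\mid Y\vee a]
    \qquad\text{and}\qquad
    \frac1a\sum_{b=1}^a\E[g(b,Y)\mid Y\vee a].
\end{align*}
As $A_1$ and $Y$ are independent, the right side of
\eqref{eq:one_cell} equals
\begin{align*}
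    n\cdot\frac{a+1}q\cdot\frac a{(a+1)^2}\,
    \E\biggl[\Bigl(\frac1a\sum_{b=1}^a\Delta_{a,b}\Bigr)^2\biggr]
    \le\frac nq\cdot\frac1a\sum_{b=1}^a\E[\Delta_{a,b}^2].
\end{align*}
Summing over $a$ finishes the proof.
\end{proof}

\begin{lemma}[Reflecting one point]\label{lem:reflection}
For $1\le b\le a<q$, we have $\E[\Delta_{a,b}^2]\le\kappa\ell^2$.
\end{lemma}
\begin{proof}
By \eqref{eq:order}, there is a path $v_0,\ldots,v_L$ in $G$, with
$L\ge0$ and distinct vertices in $[a]$, such that $v_0$ is adjacent
to $a+1$ and $v_L=b$. Put $s:=\lfloor L/2\rfloor$ and fold the path
into the disjoint two-element sets
\begin{align*}
    P_j:=\{v_j,v_{L-j}\},\qquad0\le j<s.
\end{align*}
For $y\in[q]^{n-1}$, let $T(y)$ be the least $j$ such that $P_j$
contains a coordinate of $y$. Define $R(y)$ by changing the first
coordinate of $y$ that lies in $P_{T(y)}$ to the other element of
$P_{T(y)}$. If there is no such $j$, set $T(y):=s$ and $R(y):=y$.

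No coordinate enters or leaves any $P_j$ under $R$. A second
application of $R$ therefore selects the same coordinate and changes
it back, so $R$ is an involution. Also $R(y)\vee a=y\vee a$, because
the path lies in $[a]$. Hence $R$ permutes each level set of
$y\mapsto y\vee a$. Given $Y\vee a$, the vector $Y$ is uniform on such
a level set, and so
\begin{align}\label{eq:coupling}
    \Delta_{a,b}=\E\bigl[g(a+1,Y)-g(b,R(Y))\bigm|Y\vee a\bigr].
\end{align}

Fix $y$ and let $t:=T(y)$. Then
\begin{align*}
    |g(v_t,y)-g(v_{L-t},R(y))|\le2\ell,
\end{align*}
as we see by distinguishing three cases.
\begin{itemize}
\item If $R$ changes a coordinate from $v_{L-t}$ to $v_t$, the two
vectors $(v_t,y)$ and $(v_{L-t},R(y))$ differ by a transposition, and
the difference is zero.
\item If $R$ changes a coordinate from $v_t$ to $v_{L-t}$, two labels
$v_t$ have become two labels $v_{L-t}$, and \eqref{eq:pair} applies.
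\item If $t=s$, then $R(y)=y$. The vertices $v_s$ and $v_{L-s}$ are
equal or adjacent, so the difference is at most $\ell$ by
\eqref{eq:local}.
\end{itemize}
The first label travels from $a+1$ to $v_t$ along $t+1$ edges, and
from $v_{L-t}$ to $b$ along $t$ edges. Using \eqref{eq:local} on each
of them, we get
\begin{align}\label{eq:cost}
    |g(a+1,y)-g(b,R(y))|\le(2T(y)+3)\ell.
\end{align}

For $1\le j\le s$, the event $\{T(Y)\ge j\}$ says that all $n-1$
coordinates of $Y$ avoid the $2j$ labels in
$P_0\cup\cdots\cup P_{j-1}$. Since $2(n-1)\ge n$,
\begin{align*}
    \PP(T(Y)\ge j)=\Bigl(1-\frac{2j}q\Bigr)^{n-1}\le e^{-\rho j}.
\end{align*}
For $j>s$ the event is empty. By \eqref{eq:coupling}, Jensen's
inequality and \eqref{eq:cost},
\begin{align*}
    \ell^{-2}\,\E[\Delta_{a,b}^2]
    \le\E\bigl[(2T(Y)+3)^2\bigr]
    &=9+8\sum_{j\ge1}(j+1)\,\PP(T(Y)\ge j)\\
    &\le1+8\sum_{j\ge0}(j+1)e^{-\rho j}
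    =\kappa.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:labels}]
Inserting Lemma~\ref{lem:reflection} into Lemma~\ref{lem:martingale}
gives $\Var(g(A))\le\frac nq(q-1)\kappa\ell^2\le\kappa n\ell^2$.
\end{proof}

\section{The variance of the matching cost}\label{sec:upper}

We finish with the first term of \eqref{eq:decomposition}.

\begin{lemma}\label{lem:positions}
Under Assumption~\ref{ass:partition},
$\Var(H_n\mid A)\le\frac12n\ell^2$.
\end{lemma}
\begin{proof}
Condition on $A$, so that the $X_i$ are independent with laws
$\mu_{A_i}$. Replacing $X_i$ by an independent $X_i'\sim\mu_{A_i}$
changes $H_n$ by at most $d(X_i,X_i')$, whose second moment is at
most $\ell^2$. The claim follows from \eqref{eq:ES}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:decomposition}, Lemma~\ref{lem:positions} and
Proposition~\ref{prop:labels},
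\begin{align*}
    \Var(H_n)
    =\E\bigl[\Var(H_n\mid A)\bigr]+\Var(g(A))
    \le\Bigl(\frac12+\kappa\Bigr)n\ell^2.
\end{align*}
If $\rho\ge1$, then $\frac12+\kappa\le\frac32+8(1-e^{-1})^{-2}<22$.
\end{proof}

\end{document}
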